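\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[round]{natbib}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Uc}{\mathcal U}
\newcommand{\id}{{\rm id}}
\newcommand{\one}{\bm 1}
\newcommand{\bA}{\boldsymbol A}
\newcommand{\bK}{\boldsymbol K}
\newcommand{\bS}{\boldsymbol\Sigma}
\newcommand{\tS}{\tilde{\boldsymbol\Sigma}}
\newcommand{\bPsi}{\boldsymbol\Psi}
\newcommand{\bPhi}{\boldsymbol\Phi}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The characteristic function of Gaussian stochastic volatility models: a short proof}
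\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Volterra Stein--Stein model, the conditional Fourier--Laplace transform of the log-price and the integrated variance is given by an operator formula due to Abi Jaber. We give a short, self-contained proof of this formula on its whole complex domain. After a change of state variable, the exponent is a quadratic form of one $L^2$-valued It\^o process, and the verification takes a single application of the product rule. One sum-of-squares identity shows both that the formula is well defined and that the resulting local martingale is dominated. No analytic continuation, change of measure or moment estimate for the volatility is needed. The kernel only has to be square integrable, and the martingale property of the stock price comes out as a consequence.
\end{abstract}

\section{Introduction}

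Fourier pricing is available in a stochastic volatility model as soon as the characteristic function of the log-price can be computed. Few non-Markovian models have this feature, and the formulas that exist tend to come with long proofs, which have to be reworked whenever the model is modified. The purpose of this paper is to show that, when the volatility is a Gaussian Volterra process, the complete proof fits in about two pages.

\subsection*{From Stein--Stein to Volterra kernels}

\citet{SS91} computed the law of the stock price when the volatility is an independent Ornstein--Uhlenbeck process, and \citet{SZ99} added correlation. Long memory \citep{CR98} and roughness \citep{GJR18} later motivated replacing the Ornstein--Uhlenbeck process by more general Gaussian processes. For such models, \citet{AJ22} obtained the joint transform of the log-price and the integrated variance, building on \citet{AJ22W} and \citet{AJMP21}. Since then, \citet{AJG25} have taken this result as their starting point to determine the sign of the square root in its determinant form, and \citet{AJHM25} have extended the result and its method to stochastic interest rates.

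The proof in \citet[Appendices A and B]{AJ22}, which is the closest work to ours, verifies that a candidate process is a martingale. It first establishes regularity properties of resolvent kernels, and adapts from \citet{AJMP21} a kernel representation, a boundary identity and a Riccati equation for the operator in the formula. A Leibniz--It\^o expansion over a moving time interval then gives a local martingale. For real arguments, this process is dominated by a stochastic exponential, whose martingale property is obtained as in \citet[Lemma 7.3]{AJLP19}. Complex arguments are reached by analytic continuation.

\subsection*{The model and main results}

Fix $T>0$ and a filtered probability space $(\Omega,\Fc,(\Fc_t)_{t\le T},\Q)$ satisfying the usual conditions and carrying a two-dimensional Brownian motion $(W,W^\perp)$. The model is
\begin{align}
dS_t&=S_tX_t\,dB_t,\qquad S_0>0,\qquad B=\rho W+\sqrt{1-\rho^2}\,W^\perp,\label{eq:S}\\
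X_t&=g_0(t)+\int_0^TK(t,s)\,(\kappa X_s\,ds+\nu\,dW_s),\label{eq:X}
\end{align}
where $\rho\in[-1,1]$, $\kappa,\nu\in\R$, $g_0\in L^2([0,T],\R)$ and $K\in L^2([0,T]^2,\R)$. Let $\bK$ be the integral operator with kernel $K$, and let $k_s=K(\cdot,s)$. For $(u,w)$ in
\[
\Uc=\{(u,w)\in\C^2:\ 0\le\Re(u)\le1,\ \Re(w)\le0\},
\]
set
\begin{gather}
a=w+\tfrac12(u^2-u),\qquad b=\kappa+\rho\nu u,\qquad
\bS_t=\nu^2\int_t^Tk_s\otimes k_s\,ds=\nu^2\bK\one_{[t,T]}\bK^*,\label{eq:ab}\\
\tS_t=(\id-b\bK)^{-1}\bS_t(\id-b\bK^*)^{-1},\label{eq:tS}\\
\bPsi_t=a(\id-b\bK^*)^{-1}(\id-2a\tS_t)^{-1}(\id-b\bK)^{-1}.\label{eq:Psi}
\end{gather}
For Volterra kernels, the main theorem of \citet[Theorem 3.3]{AJ22} states that
\begin{equation}\label{eq:main}
\E\left[\exp\left(u\log\frac{S_T}{S_t}+w\int_t^TX_s^2\,ds\right)\Big|\ \Fc_t\right]
=\exp\big(\phi_t+\langle g_t,\bPsi_tg_t\rangle\big),
\end{equation}
where, with $\dot\bS_s=-\nu^2k_s\otimes k_s$,
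\begin{align}
\phi_t&=-\int_t^T\Tr(\bPsi_s\dot\bS_s)\,ds=\nu^2\int_t^T\langle k_s,\bPsi_sk_s\rangle\,ds,\label{eq:phi}\\
g_t(r)&=\one_{t\le r}\,\E\left[X_r-\int_t^TK(r,s)\kappa X_s\,ds\ \Big|\ \Fc_t\right].\label{eq:g}
\end{align}
We prove this in Theorem~\ref{T:volterra}, without the boundedness and $L^2$-continuity conditions on $K$ assumed there. The candidate martingale and the Riccati equation are those of \citet{AJ22}. The rest of the argument is replaced by three observations.
\begin{itemize}
\item \textbf{A better state variable.} The curve $g_t$ loses part of its support as time passes, which is the source of the boundary terms. We use instead
\begin{equation}\label{eq:G}
G_t=g_0+\nu\int_0^tk_s\,(dW_s-\rho uX_s\,ds).
\end{equation}
The quadratic form $\langle G_t,\bPsi_tG_t\rangle$ equals $a\int_0^tX_s^2ds+\langle g_t,\bPsi_tg_t\rangle$, and its differential has no boundary term.
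\item \textbf{A sum of squares.} One identity gives the invertibility of $\id-2a\tS_t$ and the inequality $\Re\langle g_t,\bPsi_tg_t\rangle\le0$ on all of $\Uc$. There is then nothing to continue analytically.
\item \textbf{Integrability at no cost.} The candidate is bounded in modulus by $S^{\Re(u)}$. For $\Re(u)<1$ it is therefore uniformly integrable, simply because $S$ is a supermartingale. The line $\Re(u)=1$ follows by dominated convergence.
\end{itemize}
Several ingredients have antecedents. Keeping the past path and the forward curve together in one semimartingale is the idea of \citet{VZ19}. The complex drift in \eqref{eq:G} is the one suggested by the leverage-neutral measure of \citet{CW04}, although we never change measure. The sum of squares is a complex version of the usual duality between state and adjoint state in linear-quadratic control.

\citet[Theorem 2.3]{AJ22} also proves a static version of the formula for symmetric kernels. We include it for completeness in Section~\ref{S:symm}. The main proof, in Section~\ref{S:volterra}, is independent of it.

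\subsection*{Notations}

We write $L^2=L^2([0,T],\C)$, and $L^2_t$ for the subspace of functions that vanish a.e.\ on $[0,t]$. The pairing $\langle f,h\rangle=\int_0^Tf(s)h(s)ds$ is \emph{bilinear}, so that $\|f\|^2=\langle\bar f,f\rangle$. A star denotes the transpose for this pairing, and $(f\otimes f)h=\langle f,h\rangle f$. Indicator functions act by multiplication. Note that $\int_0^T\|k_s\|^2ds<\infty$ and $\bK f=\int_0^Tf(s)k_s\,ds$.

\section{Symmetric kernels: a scalar Gaussian integral}\label{S:symm}

In this section $\kappa=0$ and $\bK=\sum_n\sqrt{\lambda_n}\,e_n\otimes e_n$, where $(e_n)$ is a real orthonormal basis, $\lambda_n\ge0$ and $\sum_n\lambda_n<\infty$. Then $X=\sum_nx_ne_n$ with
\[
x_n=\gamma_n+\sigma_n\xi_n,\qquad\gamma_n=\langle g_0,e_n\rangle,\qquad\sigma_n=\nu\sqrt{\lambda_n},\qquad\xi_n=\int_0^Te_n\,dW.
\]
Since $X$ anticipates $W$, the terminal price is defined in \citet[Section 2]{AJ22} by
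\begin{equation}\label{eq:Ssym}
\log\frac{S_T}{S_0}=-\frac12\|X\|^2+\sum_n\rho x_n\xi_n+\sqrt{1-\rho^2}\int_0^TX_s\,dW_s^\perp .
\end{equation}
As $\sum_n\gamma_n\xi_n$ and $\sum_n\sigma_n(\xi_n^2-1)$ converge a.s., the series in \eqref{eq:Ssym} converges if and only if $\sum_n|\rho\sigma_n|<\infty$. This condition is thus implicit in the definition, and we assume it.

\begin{theorem}\label{T:symm}
Let $\Re(u)=0$, $\Re(w)\le0$ and $\bPhi_0=(\id-b\bK)(\id-2a\tS_0)(\id-b\bK)$. Then
\[
\E\left[\exp\left(u\log\frac{S_T}{S_0}+w\int_0^TX_s^2\,ds\right)\right]=\frac{\exp(\langle g_0,\bPsi_0g_0\rangle)}{\det(\bPhi_0)^{1/2}},
\]
where $\det(\bPhi_0)^{1/2}$ is the product of the principal square roots of the eigenvalues of $\bPhi_0$.
\end{theorem}

The proof is the original diagonalization, with a scalar integral in place of the two-dimensional Wishart transform.

\begin{proof}
Put $\beta=\rho u$ and $\alpha=a-\beta^2/2$, so that $\Re(\beta)=0$ and $\Re(\alpha)\le0$. Since $b$ is purely imaginary, $\id-b\bK$ is invertible. The operator $\bPhi_0=(\id-b\bK)^2-2a\nu^2\bK^2$ is diagonal with eigenvalues $d_n=1-2\beta\sigma_n-2\alpha\sigma_n^2$, which satisfy $\Re(d_n)\ge1$ and $\sum_n|d_n-1|<\infty$. Moreover $\bPsi_0=a\bPhi_0^{-1}$.

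Given $W$, the last integral in \eqref{eq:Ssym} is centered Gaussian with variance $\|X\|^2$. The expectation therefore equals $\E[\prod_n\exp(\alpha x_n^2+\beta x_n\xi_n)]$, where the factors are independent and of modulus at most one. Completing the square,
\[
\E\big[e^{\alpha x_n^2+\beta x_n\xi_n}\big]
=\int_\R e^{\alpha\gamma_n^2+(2\alpha\sigma_n+\beta)\gamma_nz-d_nz^2/2}\frac{dz}{\sqrt{2\pi}}
=\frac{e^{a\gamma_n^2/d_n}}{\sqrt{d_n}},
\]
because $2\alpha d_n+(2\alpha\sigma_n+\beta)^2=2a$. Multiply over $n$ and use bounded convergence.
\end{proof}

\section{Volterra kernels: a single quadratic form}\label{S:volterra}

\begin{definition}\label{D:volterra}
A square-integrable Volterra kernel is a function $K\in L^2([0,T]^2,\R)$ such that $K(t,s)=0$ for $s\ge t$.
\end{definition}

This class contains all the kernels of \citet[Theorem 3.3]{AJ22}. For such a kernel, $k_s\in L^2_s$ for a.e.\ $s$. We use one classical fact about Volterra operators: for all $z\in\C$ and $t\le T$,
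\begin{equation}\label{eq:V}
\id-z\bK\text{ is invertible, and both }\bK\text{ and }(\id-z\bK)^{-1}\text{ map }L^2_t\text{ into itself.}
\end{equation}
It implies that \eqref{eq:X} has a progressively measurable solution with paths in $L^2$, unique $dt\otimes\Q$-a.e. Appendix~\ref{A:res} recalls the short proofs of both statements.

\begin{theorem}\label{T:volterra}
Let $g_0\in L^2([0,T],\R)$, let $K$ be a square-integrable Volterra kernel and let $(u,w)\in\Uc$. Then, for every $t\le T$, the operator $\bPsi_t$ is well defined and \eqref{eq:main} holds.
\end{theorem}

We prepare the proof with two algebraic lemmas, in which $(u,w)\in\Uc$ and $t\le T$ are fixed.

\begin{lemma}\label{L:sign}
The operator $\id-2a\tS_t$ is invertible, and $\Re\langle g,\bPsi_tg\rangle\le0$ for all real $g\in L^2_t$.
\end{lemma}

\begin{proof}
Put $c=\rho\Im(u)$, so that $b-\bar b=2i\nu c$, and
\[
\delta=-\Re(a)-\tfrac12c^2=-\Re(w)+\tfrac12\Re(u)(1-\Re(u))+\tfrac12(1-\rho^2)\Im(u)^2\ge0 .
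\]
Let $g\in L^2_t$ be real and suppose that $x\in L^2$ solves $(\id-b\bK)(\id-2a\tS_t)x=g$. With $p=a(\id-b\bK^*)^{-1}x$ and $y=2\nu\one_{[t,T]}\bK^*p$, this equation reads
\begin{equation}\label{eq:state}
(\id-b\bK)x-\nu\bK y=g.
\end{equation}
Since $g,y\in L^2_t$, \eqref{eq:V} gives $x\in L^2_t$. Pair the complex conjugate of \eqref{eq:state} with $p$. Using $(\id-\bar b\bK^*)p=ax+2i\nu c\bK^*p$, and $2\nu\bK^*p=y$ on $[t,T]$, we find
\[
\langle g,p\rangle=\langle\bar x,(\id-\bar b\bK^*)p\rangle-\nu\langle\bar y,\bK^*p\rangle
=a\|x\|^2+ic\langle\bar x,y\rangle-\tfrac12\|y\|^2 .
\]
The real part is
\begin{equation}\label{eq:squares}
\Re\langle g,p\rangle=-\delta\|x\|^2-\tfrac12\|y+icx\|^2 .
\end{equation}
If $g=0$, this forces $y=-icx$. Then \eqref{eq:state} becomes $(\id-\Re(b)\bK)x=0$, so $x=0$ by \eqref{eq:V}. Hence $\id-2a\tS_t$ is injective, and it is invertible by the Fredholm alternative because $\tS_t$ is compact. For general $g$, the solution $x$ now exists and $p=\bPsi_tg$, so \eqref{eq:squares} is the desired inequality.
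\end{proof}

\begin{lemma}\label{L:split}
Let $h\in L^2$ vanish on $[t,T]$, let $g\in L^2_t$ and put $G=(\id-b\bK)h+g$. Then
\[
\langle G,\bPsi_tG\rangle=a\langle h,h\rangle+\langle g,\bPsi_tg\rangle .
\]
\end{lemma}

\begin{proof}
Let $f=(\id-b\bK^*)^{-1}h$. Transposing \eqref{eq:V} shows that $f$ and $\bK^*f$ vanish on $[t,T]$. Hence $\bS_tf=0$, that is $\tS_th=0$, and so $\bPsi_t(\id-b\bK)h=af$. Now expand the symmetric form $\langle G,\bPsi_tG\rangle$, using $\langle(\id-b\bK)h,f\rangle=\langle h,h\rangle$ and $\langle g,f\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:volterra}]
By Lemma~\ref{L:sign}, $\bPsi_t=a\bA_t^{-1}$ with $\bA_t=(\id-b\bK)(\id-b\bK^*)-2a\bS_t$ invertible. In operator norm, $\bA_t$ is continuous in $(t,u,w)\in[0,T]\times\Uc$ and absolutely continuous in $t$, with $\dot\bA_t=2a\nu^2k_t\otimes k_t$. Inversion is smooth, so $\bPsi_t$ has the same two properties, and
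\begin{equation}\label{eq:riccati}
\dot\bPsi_t=-a\bA_t^{-1}\dot\bA_t\bA_t^{-1}=-2\nu^2(\bPsi_tk_t)\otimes(\bPsi_tk_t)\quad\text{for a.e. }t.
\end{equation}
Set $M=\exp(U)$, where
\[
U_t=u\log S_t+w\int_0^tX_s^2\,ds+\phi_t+\langle g_t,\bPsi_tg_t\rangle .
\]

\smallskip\noindent\textit{Step 1. $M$ is a local martingale.}
By \eqref{eq:X} and \eqref{eq:g}, the function $g_0+\int_0^tk_s(\kappa X_sds+\nu dW_s)$ equals $X$ on $[0,t)$ and $g_t$ on $[t,T]$. In particular $g_t$ has an $L^2$-continuous version, which we use. Subtracting $b\int_0^tk_sX_s\,ds$ gives the process $G$ of \eqref{eq:G}:
\[
G_t=(\id-b\bK)(\one_{[0,t)}X)+g_t .
\]
Lemma~\ref{L:split} and the definition of $a$ then yield
\begin{equation}\label{eq:U}
U_t=u\log S_0+u\int_0^tX_s\,dB_s-\frac{u^2}2\int_0^tX_s^2\,ds+\phi_t+\langle G_t,\bPsi_tG_t\rangle .
\end{equation}
Put $Z_t=2\nu\langle k_t,\bPsi_tG_t\rangle$. It\^o's product rule\footnote{The scalar rule suffices. Apply it with $G$ replaced by its projection on the first $n$ vectors of a real orthonormal basis, and let $n\to\infty$. All terms converge by ordinary or stochastic dominated convergence, since $\sup_t\|\bPsi_t\|$, $\sup_t\|G_t\|$ and $\int_0^T(\|k_t\|^2+X_t^2)dt$ are a.s.\ finite. The same bounds give $\int_0^T|Z_t|^2dt<\infty$.} gives
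\[
d\langle G_t,\bPsi_tG_t\rangle=Z_t\,(dW_t-\rho uX_t\,dt)+\langle G_t,\dot\bPsi_tG_t\rangle\,dt+\nu^2\langle k_t,\bPsi_tk_t\rangle\,dt .
\]
The second term is $-\frac12Z_t^2dt$ by \eqref{eq:riccati}, and the third is $-d\phi_t$ by \eqref{eq:phi}. Therefore
\[
dU_t=uX_t\,dB_t+Z_t\,dW_t-\tfrac12\big(u^2X_t^2+2\rho uX_tZ_t+Z_t^2\big)\,dt,
\]
that is, $dM_t=M_t(uX_t\,dB_t+Z_t\,dW_t)$.

\smallskip\noindent\textit{Step 2. The case $\Re(u)<1$.}
Lemma~\ref{L:sign}, applied to $g_t\in L^2_t$ and to $k_s\in L^2_s$, gives $\Re\langle g_t,\bPsi_tg_t\rangle\le0$ and $\Re(\phi_t)\le0$. Hence $|M_t|\le S_t^{\Re(u)}$. Choose $q>1$ with $q\Re(u)\le1$. As a positive local martingale, $S$ is a supermartingale, so for every stopping time $\tau\le T$,
\[
\E[|M_\tau|^q]\le\E[1+S_\tau]\le1+S_0 .
\]
The variables $M_\tau$ are thus uniformly integrable, and $M$ is a martingale. Since $\phi_T=0$ and $g_T=0$ in $L^2$, dividing $\E[M_T|\Fc_t]=M_t$ by $\exp(u\log S_t+w\int_0^tX_s^2ds)$ gives \eqref{eq:main}.

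\smallskip\noindent\textit{Step 3. The case $\Re(u)=1$.}
Apply Step 2 to $(1-\frac1n)u$ and let $n\to\infty$. On the left of \eqref{eq:main}, the exponential is dominated by $1+S_T/S_t$, which is integrable by the supermartingale property. The right side converges by the joint continuity of $\bPsi$.
\end{proof}

We close with two consequences. The first was an input of the original proof.

\begin{corollary}
For every square-integrable Volterra kernel, $S$ is a martingale.
\end{corollary}

\begin{proof}
Take $(u,w)=(1,0)$ in \eqref{eq:main}. Then $a=0$, so $\bPsi=0$ and $\phi=0$.
\end{proof}

The second is the determinant form of the formula, which we derive as in \citet[Remark 3.4]{AJ22} and \citet[Lemma 1.4]{AJG25}.

\begin{corollary}
Let $\bPhi_t=\id-2a\tS_t$. In the setting of Theorem~\ref{T:volterra}, the right side of \eqref{eq:main} equals $\exp(\langle g_t,\bPsi_tg_t\rangle)/\det(\bPhi_t)^{1/2}$, where $\det$ is the Fredholm determinant and the square root is the one that is continuous in $t$ and equal to $1$ at $t=T$.
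\end{corollary}

\begin{proof}
Put $\ell_t=(\id-b\bK)^{-1}k_t$. The map $t\mapsto\tS_t=\nu^2\int_t^T\ell_s\otimes\ell_s\,ds$ is absolutely continuous in trace norm. Jacobi's formula $\frac d{dt}\det\bPhi_t=\det(\bPhi_t)\Tr(\bPhi_t^{-1}\dot\bPhi_t)$, see \citet[Chapters 3 and 5]{Simon05}, therefore applies for a.e.\ $t$, and
\[
\Tr(\bPhi_t^{-1}\dot\bPhi_t)=2a\nu^2\langle\ell_t,\bPhi_t^{-1}\ell_t\rangle=2\nu^2\langle k_t,\bPsi_tk_t\rangle=-2\dot\phi_t .
\]
So $e^{2\phi_t}\det\bPhi_t$ is constant, and it equals $1$ at $t=T$.
\end{proof}

\appendix

\section{Resolvents and existence}\label{A:res}

The following facts are classical; see \citet{Smithies58} for Volterra operators with $L^2$ kernels.

\begin{lemma}
Let $K$ be a square-integrable Volterra kernel. Then \eqref{eq:V} holds, and \eqref{eq:X} has a progressively measurable solution with paths in $L^2$, unique $dt\otimes\Q$-a.e.
\end{lemma}

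\begin{proof}
Conjugating $\bK$ by the multiplication by $e^{-\lambda t}$ replaces its kernel with $e^{-\lambda(t-s)}K(t,s)$, whose $L^2$ norm tends to $0$ as $\lambda\to\infty$ by dominated convergence. Hence the Neumann series $\sum_nz^n\bK^n$ converges for every $z$. Each of its terms maps $L^2_t$ into itself, which proves \eqref{eq:V}.

Equation \eqref{eq:X} is then equivalent to $X=(\id-\kappa\bK)^{-1}(g_0+\nu\int_0^Tk_s\,dW_s)$. Since $\int_t^Tk_s\,dW_s\in L^2_t$, \eqref{eq:V} shows that $\one_{[0,t)}X$ is $\Fc_t$-measurable. By Lebesgue's differentiation theorem, $\limsup_nn\int_{(t-1/n)^+}^tX_s\,ds$ is a progressively measurable representative of $X$.
\end{proof}

\end{document}
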